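\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\eps{\varepsilon} \def\fin{_{\rm fin}} \def\opp{^{\rm opp}}
\def\id{{\rm id}} \def\Hom{{\rm Hom}} \def\End{{\rm End}}
\def\Ad{{\rm Ad}\,} \def\Tr{{\rm Tr}} \def\CC{{\mathbb C}}
\def\DD{{\cal D}} \def\EE{{\cal E}} \def\LL{{\cal L}} \def\MM{{\cal M}}
\def\GG{{\cal G}} \def\RR{{\cal R}} \def\TT{{\cal T}}
\def\QED{\hspace*{\fill}$\square$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\parskip3pt

\noindent
{\LARGE\bf Which subfactors are associated\\[4pt]
with closed systems of sectors?}
\vskip5mm

\noindent{\small
{\bf Abstract:}
Rehren's construction of a subfactor from two extensions of closed systems
of sectors is (i) freed from its finiteness assumptions on the systems and
on the index, and (ii) given a converse: an intrinsic condition singles out
the subfactors which it produces. For finite systems on hyperfinite
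III$_1$ factors the converse holds within the original finite index setting.
Every local canonical tensor product subfactor satisfies the condition.}

\section{Introduction and results}

Factors have separable predual, and are of type III unless stated otherwise.
We write $\End\fin(N)$ for the C* tensor category of unital normal
endomorphisms of $N$ with finite dimension, $\times$ for the monoidal product
of intertwiners, and $\Tr$ for the standard trace on $\Hom(\rho,\rho)$, with
$\Tr(1)=d(\rho)$ \cite{LRo}.

A {\em closed $N$-system} $\Delta\subset\End\fin(N)$ consists of pairwise
inequivalent irreducibles, contains $\id$, and is stable up to equivalence
under conjugation and under decomposition of products. It may be finite or
countably infinite. The finite direct sums of its elements form a full
subcategory $\Sigma(\Delta)$. An {\em extension} $(\iota,\alpha)$ of $\Delta$
to a factor $M$ is a unital normal embedding $\iota:N\to M$ together with
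endomorphisms $\alpha_\lambda$ of $M$, $\lambda\in\Delta$, subject to

(E1) $\quad\iota\lambda=\alpha_\lambda\iota$,

(E2) $\quad\iota(\Hom(\nu,\lambda\mu))\subset
\Hom(\alpha_\nu,\alpha_\lambda\alpha_\mu)$.

\noindent
These are the axioms of \cite{R0,R2}, except that we require neither finite
index nor a conditional expectation for $\iota(N)\subset M$. By taking direct
sums, $\alpha$ becomes a strict monoidal $*$-functor on $\Sigma(\Delta)$ which
acts as $\iota$ on intertwiners. Hence $d(\alpha_\lambda)<\infty$.

Fix closed $N_i$-systems $\Delta_i$, $i=1,2$, and put $A=N_1\otimes N_2\opp$.
We identify $N_1$ with $N_1\otimes1$, and use the antilinear multiplicative map
$j(y)=1\otimes(y^*)\opp$, $y\in N_2$. In this paper, a {\em canonical tensor
product subfactor (CTPS)} is an irreducible subfactor $A\subset B$ with a
faithful normal conditional expectation $E$, whose dual canonical endomorphism
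has the form
$$\theta\simeq\bigoplus_{\lambda\in\Delta_1,\,\mu\in\Delta_2}
Z_{\lambda,\mu}\;\lambda\otimes\mu\opp .$$
The sum, and with it the index, may be infinite. Such a subfactor is discrete
in the sense of \cite{ILP}. Its {\em charged fields} are the elements of
$$H_{\lambda,\mu}=\{\psi\in B:\ \psi a=(\lambda\otimes\mu\opp)(a)\psi
\hbox{ for all }a\in A\},$$
where $\lambda\in\Sigma(\Delta_1)$, $\mu\in\Sigma(\Delta_2)$.
We say that $A\subset B$ {\em arises from} a pair of extensions
$(\iota_i,\alpha^i)$ of $\Delta_i$ to a common factor $M$ if there are linear
bijections $\psi:\Hom(\alpha^2_\mu,\alpha^1_\lambda)\to H_{\lambda,\mu}$ with

(F1) $\quad\psi(\iota_1(S)\,\phi\,\iota_2(T)^*)=S\,j(T)\,\psi(\phi)$
\quad for $S\in\Hom(\lambda,\lambda')$, $T\in\Hom(\mu,\mu')$,

(F2) $\quad\psi(\phi\times\phi')=\psi(\phi)\psi(\phi')$,

(F3) $\quad\psi(\phi)^*\psi(\phi')=\Tr(\phi^*\phi')$
\quad for $\phi,\phi'$ in the same space.

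Finally, every CTPS determines algebras $P_i\supset N_i$ by
$$P_1=j(N_2)'\cap B,\qquad j(P_2)=N_1'\cap B .$$
(Thus $P_2$ is the opposite of $N_1'\cap B$, and $j$ is extended accordingly.)
The inclusions $N_i\subset P_i$ are irreducible and have expectations, so the
$P_i$ are type III factors.

{\bf Theorem: \sl (i) For every pair of extensions of $\Delta_1$ and
$\Delta_2$ to a common factor there is a CTPS arising from it. It is unique up
to an isomorphism fixing $A$, and its coupling matrix is
$$Z_{\lambda,\mu}=\dim\Hom(\alpha^1_\lambda,\alpha^2_\mu).$$

(ii) A CTPS arises from some pair of extensions if and only if

{\rm (C)} the systems $\Delta_i$ have extensions $\hat\alpha^i$ along the
inclusions $N_i\subset P_i$ such that, for all $\psi\in H_{\lambda,\mu}$,
$x\in P_1$ and $y\in P_2$,
$$\psi\,x=\hat\alpha^1_\lambda(x)\,\psi,\qquad
\psi\,j(y)=j(\hat\alpha^2_\mu(y))\,\psi .$$

(iii) If {\rm (C)} holds, the $\Delta_i$ are finite and the $N_i$ are
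hyperfinite of type III$_1$, then the pair can be chosen of finite index, with}
$$[M:\iota_1(N_1)]=\sum_\lambda Z_{\lambda,\id}\,d(\lambda),\qquad
[M:\iota_2(N_2)]=\sum_\mu Z_{\id,\mu}\,d(\mu).$$

For finite systems and finite index, (i) is the theorem of Rehren
\cite{R0,R2}, and it gives the same subfactor. Parts (ii) and (iii) therefore
determine the exact range of that theorem for the factors occurring in
conformal field theory. The indices in (iii) are the smallest possible, because
$\Hom(\id,\alpha_\lambda)\subset\Hom(\iota,\iota\lambda)$. Some hypothesis on
the $N_i$ is needed in (iii), since an injective and a non-injective factor
cannot both have finite index in one factor $M$.

Condition (C) is a real restriction, and it cannot be read off from $Z$. Take
outer actions of ${\mathbb Z}_2$ on $N_1$ and $N_2$, and adjoin to $A$
implementing symmetries $v_1,v_2$ which either commute or anticommute. The two
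crossed products have the same coupling matrix. The first satisfies (C), with
the extensions given by $\Ad v_i$. The second does not, since $v_1\in P_1$, and
(C) with $\lambda=\id$ would force $v_2v_1=v_1v_2$.

The proof in \cite{R0,R2} divides by $d(\theta)$ and uses
$d(\alpha_\lambda)=d(\lambda)$. For infinite systems $d(\theta)$ may be
infinite, and the equality may fail; it fails for the fixed point inclusions of
minimal actions of $SU_q(2)$ \cite{U}. The diagonal case $N_1=N_2=M$ of
\cite{LR} was extended to infinite systems by Masuda \cite{Ma}. General
descriptions of discrete inclusions by algebraic data are due to Jones and
Penneys (over II$_1$ factors) \cite{JP} and to Del Vecchio and Giorgetti
\cite{DG}. Part (i) is in the spirit of these works, and its algebraic half
follows the reconstruction of an algebra from a spectral functor \cite{PR,Ne}.

The main new point is the converse, which we have not found in the literature
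even for finite systems. The closest results assume finiteness and a braiding.
For $\alpha$-induction from a non-degenerately braided finite system, Rehren's
subfactor is dual to a Longo--Rehren subfactor \cite{K}; its Q-system is a full
centre, and all maximal local extensions are obtained in this way \cite{BKL}.
Connected \'etale algebras in a product of two braided fusion categories are
described in \cite{DNO} by two chiral algebras and an equivalence of
subcategories. We reach a similar description from (C) alone. The difficulty is
then to produce the common factor $M$. It is overcome by amalgamating two rigid
C* tensor categories over a full subcategory (Lemmas 3 and 4).

Now let $\Sigma(\Delta_i)$ carry unitary braidings $\eps_i$. Call a CTPS
{\em local} if
$$\eps_1(\lambda,\lambda')\,j(\eps_2(\mu,\mu'))\,\psi\psi'=\psi'\psi
\qquad(\psi\in H_{\lambda,\mu},\ \psi'\in H_{\lambda',\mu'}).$$

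{\bf Proposition 1: \sl (a) A CTPS is local if and only if it arises from a
pair of extensions such that, for all
$\phi\in\Hom(\alpha^2_\mu,\alpha^1_\lambda)$ and
$\phi'\in\Hom(\alpha^2_{\mu'},\alpha^1_{\lambda'})$,

{\rm (E3)} $\quad\iota_1(\eps_1(\lambda,\lambda'))\,(\phi\times\phi')=
(\phi'\times\phi)\,\iota_2(\eps_2(\mu,\mu'))$.

(b) Let $\Delta$ be a braided closed $N$-system. Let $N\subset M$ be an
irreducible subfactor with expectation, whose dual canonical endomorphism is a
possibly infinite direct sum of elements of $\Delta$. Then the two
$\alpha$-inductions form a pair of extensions satisfying {\rm (E3)}. Hence
there is a local CTPS $N\otimes N\opp\subset B$ with
$Z_{\lambda,\mu}=\dim\Hom(\alpha^+_\lambda,\alpha^-_\mu)$.}

For systems of DHR endomorphisms of chiral nets, locality of the CTPS expresses
spacelike commutativity of the two-dimensional charged fields. The passage from
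subfactors to nets is treated in \cite{LR,DG} and is not repeated here. In the
finite case, the ``if'' part of (a) and part (b) are in \cite{R0,R2}. The
``only if'' part needs neither rationality, nor maximality, nor equal left and
right chiral theories. Part (b) is a full centre construction for infinitely
many sectors and infinite index. Recent non-rational constructions concern the
diagonal (Cardy) case \cite{G,X}; general full centres are explicitly left
aside in \cite{X}.

A second class with property (C) is that of the normal CTPS's. For finite
index, the equivalence of (N1) and (N2) below and the form of $Z$ are due to
Rehren \cite{R1}.

{\bf Proposition 2: \sl For a CTPS of arbitrary index, the following are
equivalent.

{\rm (N1)} $P_1=N_1$ and $P_2=N_2$.

{\rm (N2)} $Z_{\lambda,\id}=\delta_{\lambda,\id}$ and
$Z_{\id,\mu}=\delta_{\mu,\id}$.

{\rm (N3)} It arises from a pair of extensions which are full functors.

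\noindent
In this case $Z$ is the matrix of a bijection between closed subsystems of
$\Delta_1$ and $\Delta_2$, induced by a unitary monoidal equivalence.}

\section{Proofs}

Let $\Delta_A$ be the closed $A$-system of all $\lambda\otimes\mu\opp$ with
$\lambda\in\Delta_1$, $\mu\in\Delta_2$. We write $H_\rho=H_{\lambda,\mu}$ if
$\rho=\lambda\otimes\mu\opp$. Solutions $R\in\Hom(\id,\bar\rho\rho)$,
$\bar R\in\Hom(\id,\rho\bar\rho)$ of the conjugate equations are normalized by
$\bar R^*\rho(R)=R^*\bar\rho(\bar R)=1$. Standard solutions are denoted by
$r,\bar r$.

Given a CTPS, choose faithful normal states $\omega_i$ on the two tensor
factors of $A$, and let $\Omega\in L^2(B)$ be the vector of
$(\omega_1\otimes\omega_2)\circ E$. We use the following facts from
\cite[Sect.~3]{ILP}: $\dim H_{\lambda,\mu}=Z_{\lambda,\mu}<\infty$, and the
spaces $H_\rho^*A\Omega$, $\rho\in\Delta_A$, span a dense subspace of $L^2(B)$.
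Choose bases of these $H_\rho$, listed together as $\psi_k\in H_{\rho_k}$ with
$\rho_k=\lambda_k\otimes\mu_k\opp$, such that $\psi_0=1$ and
$E(\psi_k\psi_l^*)=\delta_{kl}$. Then
\begin{equation}\label{four}
x\Omega=\sum_k\psi_k^*E(\psi_kx)\Omega\qquad(x\in B).
\end{equation}

{\bf Lemma 1: \sl (a) For $\rho\in\Delta_A$ and $\psi\in H_\rho$ there is
$\bar\psi\in H_{\bar\rho}$ with $\psi^*=R^*\bar\psi$. The algebraic direct sums
$B^0=\bigoplus_kA\psi_k$ and $P^0=\bigoplus_{\mu_k=\id}N_1\psi_k$ are weakly
dense $*$-subalgebras of $B$ and of $P_1$.

(b) A $*$-endomorphism of $P^0$ which restricts to some
$\lambda\in\Sigma(\Delta_1)$ on $N_1$ extends to a normal endomorphism of $P_1$.

The corresponding statements hold for $P_2$.}

{\em Proof of Lemma 1:}
(a) Since $E(\psi_k\psi)\in\Hom(\id,\rho_k\rho)$, formula (\ref{four}) gives
$\psi=\bar\psi^*R$ with $\bar\psi\in H_{\bar\rho}$. Together with
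$H_\rho H_\sigma\subset H_{\rho\sigma}$, this shows that $B^0$ and $P^0$ are
$*$-algebras.

The modular group $\sigma_t$ of $\Omega$ restricts to
$\sigma^{\omega_1}_t\otimes\sigma^{\omega_2}_t$ on $A$. By Connes' cocycle
theorem, conjugation by a modular automorphism preserves the class of an
endomorphism whose range has an expectation. So
$\sigma_t(H_{\lambda,\mu})=v_tH_{\lambda,\mu}$ with a unitary $v_t\in A$, which
can be taken in $N_1$ if $\mu=\id$. Hence $B^0$ and $P^0$ are
$\sigma_t$-invariant. By Takesaki's theorem, $x\in B$ lies in the weak closure
of $B^0$ (of $P^0$) as soon as $x\Omega$ lies in the closure of $B^0\Omega$ (of
$P^0\Omega$). For $B^0$ this always holds, by (\ref{four}). If $x\in P_1$, then
all slices $(f\otimes\id)(E(\psi_kx))$ belong to $\Hom(\id,\mu_k\opp)$. So
$E(\psi_kx)$ vanishes unless $\mu_k=\id$, and then it lies in $N_1$. Now apply
(\ref{four}) again.

(b) Call the endomorphism $\beta$. If $\rho_m=\nu\otimes\id$, then
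$$c_{kml}:=E(\psi_k\,\beta(\psi_m)^*\,\psi_l^*)\in
\Hom\big(\rho_l(\lambda\nu\otimes\id),\,\rho_k(\lambda\otimes\id)\big).$$
For fixed $k,l$ this vanishes for all but finitely many $m$, by Frobenius
reciprocity. For $x\in P^0$ we have
$$E(\psi_k\,\beta(x)\,\psi_l^*)=\sum_mc_{kml}\;
\rho_l\big(\lambda(E(\psi_mx))\big),$$
and the right side is a normal function of $x\in P_1$. So for $\xi$ in the
dense subspace $B^0\Omega$, the functional $\langle\xi,\beta(\cdot)\xi\rangle$
extends to a normal functional on $P_1$, which is positive by Kaplansky's
theorem. It follows that $\beta$ is contractive and extends normally. \QED

{\em Proof of the Theorem, part (i):}
In this proof $\rho,\sigma$ run over all $\lambda\otimes\mu\opp$ with
$\lambda\in\Sigma(\Delta_1)$, $\mu\in\Sigma(\Delta_2)$, and we use solutions of
the form $R=R_\lambda\,j(R_\mu)$. Let $V_\rho$ be the finite-dimensional
Hilbert space $\Hom(\alpha^2_\mu,\alpha^1_\lambda)$ with
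$\langle\phi,\phi'\rangle=\Tr(\phi^*\phi')$. The formula
$$(S\,j(T))\cdot\phi=\iota_1(S)\,\phi\,\iota_2(T)^*$$
lets $\Hom(\rho,\sigma)$ act linearly from $V_\rho$ to $V_\sigma$. This action
respects composition and $\times$. By the trace property it also respects
adjoints. Note that $V_\id=\CC$.

We first claim that for $\phi\in V_\rho$ there is $\phi^\bullet\in V_{\bar\rho}$
with
\begin{equation}\label{frob}
\langle\phi\times\chi,\zeta\rangle=
\langle\chi,(R^*\times1_\sigma)\cdot(\phi^\bullet\times\zeta)\rangle
\qquad(\chi\in V_\sigma,\ \zeta\in V_{\rho\sigma}).
\end{equation}
Let $r\in\Hom(\id,\alpha^2_{\bar\mu}\alpha^2_\mu)$ belong to a standard
solution in $\End\fin(M)$. The $\iota_i(R_\cdot)$ also belong to solutions,
possibly non-standard ones. So Frobenius reciprocity provides
$v\in\Hom(\alpha^1_{\bar\lambda},\alpha^2_{\bar\mu})$ and
$w\in\Hom(\alpha^2_{\bar\mu},\alpha^2_{\bar\mu})$ with
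$$(1\times\phi)r=(v\times1)\iota_1(R_\lambda),\qquad
r=(w\times1)\iota_2(R_\mu).$$
Taking the partial trace over $\alpha^2_\mu$ by means of $r$, we find
$$\Tr\big((\phi^*\times\chi^*)\zeta\big)=
\Tr\big(\chi^*\,(\iota_1(R_\lambda)^*\times1)\,(v^*w\times\zeta)\,
(\iota_2(R_\mu)\times1)\big).$$
This is (\ref{frob}) with $\phi^\bullet=v^*w$.

The special cases $\sigma=\id$, and $\sigma=\bar\rho$ with
$\zeta=\bar R\cdot1$, read
\begin{equation}\label{pair}
R^*\cdot(\phi^\bullet\times\zeta)=\langle\phi,\zeta\rangle,\qquad
\bar R^*\cdot(\phi\times\chi)=\langle\phi^\bullet,\chi\rangle .
\end{equation}
Apply the second equation to $\bar\rho$ with the solution $(\bar R,R)$, and
compare with the first. This gives $\phi^{\bullet\bullet}=\phi$. Thus $\bullet$
is an antilinear bijection, both pairings in (\ref{pair}) are non-degenerate,
and the first equation characterizes $\phi^\bullet$. From this characterization
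and (\ref{frob}) we obtain
\begin{equation}\label{bul}
(\phi\times\chi)^\bullet=\chi^\bullet\times\phi^\bullet,\qquad
(T\cdot\phi)^\bullet=T^\bullet\cdot\phi^\bullet .
\end{equation}
Here $R_{\rho\sigma}=\bar\sigma(R_\rho)R_\sigma$, and for
$T\in\Hom(\rho,\sigma)$ the arrow $T^\bullet\in\Hom(\bar\rho,\bar\sigma)$ is
defined by $R_\sigma^*T^\bullet=R_\rho^*\bar\rho(T^*)$.

Next, let $B^0$ be spanned by symbols $a\psi(\phi)$, bilinear in $a\in A$ and
$\phi\in V_\rho$, modulo the relations $aT\psi(\phi)=a\psi(T\cdot\phi)$. The map
$a\psi(\phi)\mapsto\sum_WaW\otimes W^*\cdot\phi$, where $W$ runs over
orthonormal bases of all $\Hom(\sigma,\rho)$, $\sigma\in\Delta_A$, identifies
$B^0$ with $\bigoplus_{\sigma\in\Delta_A}A\otimes V_\sigma$. Put
$$a\psi(\phi)\;b\psi(\chi)=a\rho(b)\,\psi(\phi\times\chi),\qquad
(a\psi(\phi))^*=R^*\bar\rho(a^*)\,\psi(\phi^\bullet).$$
The product respects the relations and is associative. By the second identity
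in (\ref{bul}), the star respects the relations and does not depend on $R$. By
the first it is antimultiplicative. It is involutive because
$\phi^{\bullet\bullet}=\phi$ and $\bar R^*\rho(\bar\rho(a)R)=a$. So $B^0$ is a
$*$-algebra containing $A=A\psi(1)$. Properties (F1) and (F2) hold by
construction, and (F3) is the first equation of (\ref{pair}).

Let $E:B^0\to A$ be the projection onto the summand $\sigma=\id$. It is an
$A$-bimodule map. For $\rho,\sigma\in\Delta_A$, $\phi\in V_\rho$ and
$\chi\in V_\sigma$, the second equation of (\ref{pair}) gives
$$E(\psi(\phi)\psi(\chi)^*)=\delta_{\rho\sigma}\,\|\bar R\|^{-2}\,
\langle\phi^\bullet,\chi^\bullet\rangle .$$
This form is positive definite. So we may choose bases
$\psi_k\in\psi(V_{\rho_k})$ with $\psi_0=1$ and $E(\psi_k\psi_l^*)=\delta_{kl}$,
and then $x=\sum_k\psi_k^*E(\psi_kx)$ for $x\in B^0$. Hence
$\langle x\otimes\xi,y\otimes\xi'\rangle=\langle\xi,E(x^*y)\xi'\rangle$ is a
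scalar product on $B^0\otimes_AL^2(A)$, with completion
$\bigoplus_k\psi_k^*\otimes L^2(A)$. Under left multiplication $A$ acts by the
normal representation $\bigoplus_k\rho_k$, and $\psi(\phi)$ acts as a multiple
of an isometry, by (F3). So $B^0$ acts by bounded operators. Let $B$ be its
weak closure and $e_A$ the projection onto the summand $k=0$. The formula
$e_Axe_A=E(x)e_A$ extends $E$ to a normal conditional expectation $B\to A$.

To see that $E$ is faithful, note that for $x\in B^0$
$$E(x\psi_l^*)=\sum_{k:\,\rho_k\simeq\bar\rho_l}
E(\psi_k^*\psi_l^*)\,\rho_l(E(\psi_kx)).$$
The sum is finite, so the identity persists on $B$. If $xe_A=0$, then all
$E(\psi_kx)$ vanish, hence so do all $E(x\psi_l^*)$, that is, $e_Ax=0$. The
left ideal $\{x\in B:xe_A=0\}$ is thus self-adjoint, hence two-sided. It is zero
because the range of $e_A$ is cyclic for $B$.

Our Hilbert space is therefore $L^2(B)$. Its decomposition as an $A$-$A$
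bimodule says that $\theta\simeq\bigoplus_k\rho_k$. If $x\in H_\rho$ with
$\rho\in\Delta_A$, then $c_k=E(\psi_kx^*)\in\Hom(\rho,\rho_k)$ is a scalar which
vanishes unless $\rho_k=\rho$. By faithfulness $x^*=\sum_kc_k\psi_k^*$. So
$\psi:V_\rho\to H_\rho$ is bijective, and by (F1) the same holds for reducible
$\rho$. The case $\rho=\id$ gives $A'\cap B=\CC$.

For uniqueness, let $A\subset\tilde B$ arise from the same pair through maps
$\tilde\psi$. By (F1) and (F2), $a\psi(\phi)\mapsto a\tilde\psi(\phi)$ is a
homomorphism preserving the expectations. By Lemma 1,
$\tilde\psi(\phi)^*=R^*\tilde\psi(\chi)$ for some $\chi$, and (F3) and
(\ref{pair}) force $\chi=\phi^\bullet$. We thus have a $*$-isomorphism between
weakly dense subalgebras which preserves a faithful normal state. It extends to
$B\simeq\tilde B$. \QED

We add two remarks. First, in the setting and notation of \cite{R0}, (F1) and
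(F2) show that the fields $(d(\lambda_2)/d(\theta))^{1/2}\,\psi(\phi_l^*)$
multiply with the coefficients $\zeta^n_{lm,e_1e_2}$ of that paper. They are
orthogonal with $E(\psi\psi^*)=d(\theta)^{-1}$, so we recover Rehren's Q-system.
Second, the proof used $(\iota_i,\alpha^i)$ only as functors. It applies to any
two unitary tensor functors into $\End\fin(M)$, once their structure unitaries
are included in the product $\phi\times\chi$.

We now prepare the converse. Let $P$ and $j(Q)$ be factors which are each
other's relative commutants in some von Neumann algebra $\cal B$, where $j$ is
an antilinear multiplicative $*$-isomorphism. For $\beta\in\End\fin(P)$ and
$\gamma\in\End\fin(Q)$ put
$$K_{\beta,\gamma}=\{\psi\in{\cal B}:\ \psi x=\beta(x)\psi,\ \
\psi j(y)=j(\gamma(y))\psi\ \hbox{ for }x\in P,\ y\in Q\}.$$
A {\em link} is a triple $e=(\beta,\gamma,\psi)$ with $\psi\in K_{\beta,\gamma}$
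such that $u(\psi):=j(\bar r_\gamma)^*\psi$ is unitary. This does not depend on
the choice of the standard solution. An arrow from $e$ to
$e'=(\beta',\gamma',\psi')$ is a pair $X\in\Hom(\beta,\beta')$,
$Y\in\Hom(\gamma,\gamma')$ with $X\psi=j(Y)^*\psi'$. The next Lemma is a
categorical form of the argument in \cite[Thm.~3.6]{R1}.

{\bf Lemma 2: \sl With the product $ee'=(\beta\beta',\gamma\gamma',\psi\psi')$,
the links form a strict C* tensor category $\LL$ with direct sums, subobjects
and conjugates. The projections $G_1e=\beta$ and $G_2e=\gamma$ are fully
faithful strict monoidal $*$-functors. If $\beta,\gamma$ are irreducible, then
$\dim K_{\beta,\gamma}\le1$, and $(\beta,\gamma,\psi)$ is a link exactly when
$\psi^*\psi=d(\gamma)$. Every nonzero $\psi\in K_{\beta,\gamma}$ can be rescaled
to satisfy this.}

{\em Proof of Lemma 2:}
By the conjugate equations, $\psi\mapsto u(\psi)$ is a bijection from
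$K_{\beta,\gamma}$ onto the space of $u\in\cal B$ with
\begin{equation}\label{u}
u\,x=\beta(x)\,u,\qquad u\,j(\bar\gamma(y))=j(y)\,u ,
\end{equation}
and its inverse is $u\mapsto u\,j(r_\gamma)$. If $u,u'$ solve (\ref{u}) for
$(\beta,\gamma)$ and $(\beta',\gamma)$, then $u'u^*$ commutes with $j(Q)$, so it
lies in $\Hom(\beta,\beta')\subset P$. If they solve it for $(\beta,\gamma)$ and
$(\beta,\gamma')$, then likewise $u'^*u\in j(\Hom(\bar\gamma,\bar\gamma'))$. This
proves the statements about irreducible $\beta,\gamma$.

With the product solution for $\gamma\gamma'$ one has
$u(\psi\psi')=u(\psi)u(\psi')$, so products of links are links. Arrows are
closed under composition and $\times$, directly from their definition. Define
$Y^t\in\Hom(\bar\gamma',\bar\gamma)$ by
$Y\bar r_\gamma=\gamma'(Y^t)\bar r_{\gamma'}$. Then $X\psi=j(Y)^*\psi'$ is
equivalent to
$$X\,u(\psi)=u(\psi')\,j(Y^t)^* .$$
By the previous paragraph, either of $X$ and $Y$ can be prescribed, and it
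determines the other. For standard solutions $(Y^*)^t=(Y^t)^*$, so $(X^*,Y^*)$
is again an arrow.

Let $e_k=(\beta_k,\gamma_k,\chi_k)$ be finitely many links, and let $s_k$,
$t_k$, $\bar t_k$ be isometries defining the direct sums of the $\beta_k$,
$\gamma_k$, $\bar\gamma_k$. Then $\chi=\sum_ks_kj(t_k)\chi_k$ gives a link, as
$u(\chi)=\sum_ks_ku(\chi_k)j(\bar t_k)^*$ is unitary. If $(\beta,\gamma,\psi)$ is
a link and $s\in\Hom(\beta_0,\beta)$ is an isometry with $\beta_0$ irreducible,
then $s^*\psi\ne0$. So $K_{\beta_0,\gamma_0}\neq0$ for some irreducible
$\gamma_0\prec\gamma$. Finally, $u(\psi)^*\bar r_\beta$ is a nonzero element of
$K_{\bar\beta,\bar\gamma}$. The image of the fully faithful functor $G_1$ is
therefore closed under direct sums, subobjects and conjugates. \QED

In the next two Lemmas, $\DD_1$, $\DD_2$ and $\EE$ are strict rigid C* tensor
categories with simple unit, direct sums and subobjects, and with countably
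many classes of irreducibles. We are given fully faithful strict monoidal
$*$-functors $G_i:\EE\to\DD_i$. An {\em amalgam} is a pair of fully faithful
unitary tensor functors $F_i$ from $\DD_i$ into one C* tensor category, such
that

(M1) there is a unitary monoidal isomorphism $\eta:F_2G_2\to F_1G_1$,

(M2) for irreducible $\beta$ and $\gamma$, $F_1\beta\simeq F_2\gamma$ implies
$\gamma\simeq G_2e$ for some $e\in\EE$.

\noindent
For free products without a common subcategory see \cite{V} and the references
there. The first step below imitates the proof by permutation representations
that two groups embed in their amalgamated product.

{\bf Lemma 3: \sl There is an amalgam with values in $\End\fin(Q)$ for some
factor $Q$.}

{\em Proof of Lemma 3:}
We first let $\DD_1$ and $\DD_2$ act on one category. A semisimple module
C* category over $\EE$ is {\em proper} if, for any objects $X,Y$, only finitely
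many irreducible classes $e$ have $\Hom(X,eY)\ne0$. By \cite[Thm.~A.1]{NY},
every nonzero indecomposable proper module category is unitarily equivalent to
the category of modules over a Q-system $q$ in $\EE$. The modules over $G_iq$ in
$\DD_i$ form a $\DD_i$-module category with countably many irreducibles. Its
restriction to $\EE$ is proper. As $G_i$ is full, this restriction contains the
category of $q$-modules as a direct summand. Taking direct sums, we see that
every proper $\EE$-module category with countably many irreducibles is a summand
of another one whose action extends to $\DD_i$.

Start with $\MM_0={\cal N}_0=\EE$, and choose
$\MM_n=\MM_{n-1}\oplus{\cal N}_n$ in this way, with $i=1$ for odd $n$ and $i=2$
for even $n$. Both $\bigoplus_{n\ge1}\MM_{2n-1}$ and $\bigoplus_{n\ge1}\MM_{2n}$
consist of countably infinitely many copies of each ${\cal N}_k$. So they are
unitarily equivalent over $\EE$, and we identify them. Let $\TT$ be the strict
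C* tensor category of $*$-endofunctors of this category, with bounded natural
transformations as arrows. We have obtained unitary tensor functors
$L_i:\DD_i\to\TT$ and a unitary monoidal isomorphism $\eta:L_2G_2\to L_1G_1$.
The unit of $\TT$ is not simple and the $L_i$ are not full, so we pass to the
subcategory generated by these data.

A {\em word} is a tuple $w=(x_1,\dots,x_n)$ of odd length, with $x_k\in\DD_1$
for odd $k$ and $x_k\in\DD_2$ for even $k$. It defines the object
$[w]=L_1(x_1)L_2(x_2)\cdots L_1(x_n)$ of $\TT$. An object $e\in\EE$ may occur in
any position, where it stands for $G_1e$ or $G_2e$. Consider the following
arrows of $\TT$, called {\em moves}:

(a) apply an arrow of $\DD_1$ or $\DD_2$ to one letter;

(b) split a letter, $(\dots,xey,\dots)\to(\dots,x,e,y,\dots)$;

(c) shift, $(\dots,x,ey,\dots)\leftrightarrow(\dots,xe,y,\dots)$;

(d) merge, the inverse of (b).

\noindent
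The moves (b)--(d) are the unitaries built from $\eta_e^{\pm1}$ and the structure
unitaries of the $L_i$. As $\eta$ is monoidal, any two ways of regrouping a given
string of factors by such moves agree. As $\eta$ is natural, they commute with
arrows of $\EE$ applied to $e$.

Let $\DD$ have the words as objects, and the closed linear spans of composites
of moves as arrow spaces. Words are multiplied by concatenation, with the two
adjacent letters multiplied in $\DD_1$. This makes $\DD$ a C* tensor category.
The formulae $F_1x=(x)$ and $F_2y=(1,y,1)$ define unitary tensor functors
satisfying (M1). Every word is a product of objects in their images, so it has
a conjugate.

To compute arrow spaces, define $S(w)\subset\Hom_\TT(1,[w])$ recursively. Put
$S((x))=L_1(\Hom(1,x))$. For $n\ge3$ and $1<l<n$, take $e'\in\EE$,
$$v\in S((\dots,x_{l-1}e'x_{l+1},\dots)),\qquad f\in\Hom(e',x_l).$$
Split $v$ at $e'$ and then apply $f$. We say that the resulting vector is
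{\em born at $l$}. Let $S(w)$ be the span of all vectors born at some $l$. We
claim that the moves preserve these spaces. We treat the four kinds in turn, by
induction on $n$, acting on a vector born at $l$ from $(v,f)$.

(a) At position $l$ the move only changes $f$. At any other position it can be
performed on $v$ before splitting.

(b) This holds by the definition of $S$.

(c) By symmetry it suffices to shift from $(x_k,x_{k+1})=(x,ey)$ to $(xe,y)$. If
$l\ne k,k+1$, the shift can be performed on $v$. If $l=k$, then
$v\in S((\dots,x_{k-1}e'ey,\dots))$, and the result is born at $k$ from
$(v,f\times1_e)$. If $l=k+1$, write $f=(1_e\times g)(\bar r_e\times1_{e'})$ with
$g\in\Hom(\bar ee',y)$. Since $\bar r_e$ is an arrow of $\EE$, it may be applied
before splitting. By (a) this gives
$v'\in S((\dots,xe\bar ee'x_{k+2},\dots))$, and the result is born at $k+1$ from
$(v',g)$.

(d) We merge at $x_k=e$. If $|l-k|\ge2$, the merge can be performed on $v$. If
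$l=k$, then $f:e'\to e$ is an arrow of $\EE$ by fullness, so the result is
obtained from $v$ by a move (a). If $l=k+1$, then
$v\in S((\dots,x_{k-1},ee'x_{k+2},\dots))$. The result is obtained from $v$ by
shifting $ee'$ to the left and then applying $f$, which is covered by (c) and
(a). The case $l=k-1$ is symmetric.

This proves the claim, so $\Hom_\DD(1,w)$ is the closure of $S(w)$. For $w=(x)$
we find that the unit of $\DD$ is simple and, by Frobenius reciprocity, that
$F_1$ is full. The space $S((x,y,1))$ is spanned by the vectors built from
$v\in\Hom(1,xe')$ and $f\in\Hom(e',y)$. It vanishes if $y$ is irreducible and not
equivalent to an object of $G_2\EE$, which gives (M2). If $x=1$, then $v$ is an
arrow of $\EE$ and the vector equals $F_2(fv)$, so $F_2$ is full. Faithfulness is
automatic for unitary tensor functors on the $\DD_i$.

Finally, complete $\DD$ under direct sums and subobjects. Every countably
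generated rigid C* tensor category with simple unit is unitarily equivalent to a
full category of finite index bimodules over a II$_1$ factor with separable
predual \cite{BHP}. Tensoring with a type III factor, we obtain a fully faithful
unitary tensor functor $\DD\to\End\fin(Q)$. \QED

{\bf Lemma 4: \sl Suppose that each $\DD_i$ is the category $\Sigma$ of a closed
$P_i$-system, for some factor $P_i$.

(a) There is an amalgam given by extensions of the two systems to a factor $M$.

(b) If the systems are finite and the $P_i$ are hyperfinite of type III$_1$,
then both embeddings $P_i\to M$ can be chosen to be isomorphisms.}

{\em Proof of Lemma 4:}
(a) Take $F_i$ and $Q$ from Lemma 3. Apply part (i) of the Theorem, with the
second remark after its proof, to $F_i$ and to the inclusion of the essential
image of $F_i$ in $\End\fin(Q)$. We get a CTPS $P_i\otimes Q\opp\subset B_i$. Both
functors are full, so by Lemma 1, $P_i$ and $j(Q)$ are each other's relative
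commutants in $B_i$. Put $\psi_\beta=\psi(1_{F_i\beta})\in K_{\beta,F_i\beta}$.
By (F1) and (F2),
\begin{equation}\label{lr}
T\psi_\beta=j(F_iT)^*\psi_{\beta'}\quad(T\in\Hom(\beta,\beta')),\qquad
\psi_\beta\psi_{\beta'}=j(c_{\beta,\beta'})^*\psi_{\beta\beta'},
\end{equation}
where $c_{\beta,\beta'}:F_i\beta\,F_i\beta'\to F_i(\beta\beta')$ are the structure
unitaries. The triple $(\beta,F_i\beta,\psi_\beta)$ is a link: for irreducible
$\beta$ by (F3) and Lemma 2, and in general by taking direct sums.

All normal representations of a type III factor on nonzero separable Hilbert
spaces are unitarily equivalent. So we can represent $B_1$ and $B_2$ on one space
$\cal H$ in such a way that the two copies of $j(Q)$ agree elementwise. Let
$M=j(Q)'$. It contains $P_1$ and $P_2$. By (\ref{u}), $\Ad u(\psi_\beta)$
restricts to an endomorphism $F_i'\beta$ of $M$ which extends $\beta$. For
$m\in M$, the element $m'=(F_i'\beta)(m)$ is the only one in $M$ with
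$m'\psi_\beta=\psi_\beta m$. Hence (\ref{lr}) implies
$T\in\Hom(F_i'\beta,F_i'\beta')$ and $F_i'\beta\,F_i'\beta'=F_i'(\beta\beta')$. So
$F_i'$ is an extension.

Now let $\LL$ be the category of links for $M$ and $j(Q)$ in $B({\cal H})$. By
(\ref{lr}), $\beta\mapsto(F_i'\beta,F_i\beta,\psi_\beta)$ is a unitary tensor
functor $\DD_i\to\LL$, with structure unitaries $(1,c_{\beta,\beta'})$. Its two
projections are $F_i'$ and $F_i$. Both projections of $\LL$ are fully faithful
and monoidal. So fullness, (M1) and (M2) pass from $(F_1,F_2)$ to $(F_1',F_2')$.

(b) We use Izumi's theorem \cite[Thm.~2.2]{Iz}: a unitary monoidal equivalence
between full fusion categories of endomorphisms of hyperfinite III$_1$ factors
is induced by an isomorphism of the factors, up to unitary monoidal isomorphism.
Applying it to the images of $G_1$ and $G_2$, we may assume that $P_1=P_2=M$ and
that the two inclusion functors satisfy (M1). We achieve (M2) by moving $\DD_2$
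with a generic automorphism. (Generic automorphisms are used in \cite{IPP} to
put group actions in free position.)

Let $\Gamma$ be the closed system of $\DD_2$, and $\Lambda\subset\Gamma$ the
subsystem coming from $\EE$. Let $\GG$ consist of the pairs $(g,w)$, where
$g\in{\rm Aut}(M)$ and $w=(w_e)_{e\in\Lambda}$ is a family of unitaries
$w_e\in\Hom(geg^{-1},e)$ with
$$e(w_f)\,w_e\,g(T)=T\,w_h\qquad(e,f,h\in\Lambda,\ T\in\Hom(h,ef)).$$
This is a closed subgroup of $U(M)^\Lambda\rtimes{\rm Aut}(M)$, hence a Polish
group. For every $(g,w)\in\GG$, the inclusion of $\DD_1$ and the extension
$(g,\,\gamma\mapsto g\gamma g^{-1})$ are full and satisfy (M1). Condition (M2)
fails only on a finite union of cosets of the subgroups
$$\GG_\gamma=\{(g,w):\ g\gamma g^{-1}\simeq\gamma\},\qquad
\gamma\in\Gamma\setminus\Lambda .$$
By Baire's theorem it suffices to show that each of these is meagre.

The triples $(g,w,v)$, with $(g,w)\in\GG$ and $v\in\Hom(g\gamma g^{-1},\gamma)$
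unitary, form a Polish group. It maps continuously to $\GG$ with image
$\GG_\gamma$. Suppose that this image is not meagre. Then the map is open, by
Pettis' theorem \cite[9.9]{Ke}. Below we construct unitaries $u_n\in M$ and
$0<t<1$ with
\begin{equation}\label{cs}
\Ad u_n\to\id,\quad e(u_n)u_n^*\to1\ \ (e\in\Lambda),\quad
\gamma(u_n)u_n^*\to1-2t\ \hbox{ weakly}.
\end{equation}
The elements $(\Ad u_n,(e(u_n)u_n^*)_e)$ of $\GG$ converge to the unit. By
openness they have lifts converging to the unit. As $\gamma$ is irreducible, the
last components of the lifts are $z_n\gamma(u_n)u_n^*$ with phases $z_n$. These
cannot converge to $1$, because $|1-2t|<1$. This is a contradiction.

It remains to prove (\ref{cs}). We use the standard hyperfinite model of a
unitary fusion category \cite{P,EK}. Let $Y=\bigoplus_{\beta\in\Gamma}\beta$. Let
$\RR$ be the II$_1$ factor generated by $\bigcup_n\Hom(Y^n,Y^n)$ in the normalized
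standard trace $\tau$, with inclusions $\xi\mapsto\xi\times1_Y$. Let $X_\beta$ be
the completion of $\bigcup_n\Hom(Y^n,\beta Y^n)$ for the scalar product
$\tau(\xi^*\xi')$, with the actions $a\cdot\xi\cdot b=(1_\beta\times a)\xi b$. Then
$\beta\mapsto X_\beta$ is a unitary tensor functor into the $\RR$-$\RR$ bimodules,
with $X_\beta\otimes_\RR X_{\beta'}\simeq X_{\beta'\beta}$, and it is fully faithful
by Ocneanu's compactness theorem. By Izumi's theorem we can identify $M$ with
$\RR\otimes\RR_\infty$, where $\RR_\infty$ is hyperfinite of type III$_1$, in such a
way that ${}_\beta L^2(M)\simeq X_\beta\otimes L^2(\RR_\infty)$ for all
$\beta\in\Gamma$.

Let $p_n$ be the central projection of $\Hom(Y^n,Y^n)$ onto the summands in
$\Lambda$. This is a central sequence in $\RR$. By the Perron--Frobenius theorem,
$$\tau(p_n)\to t:=\sum_{e\in\Lambda}d(e)^2\Big/\sum_{\beta\in\Gamma}d(\beta)^2
\in(0,1),$$
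so $p_n\to t$ weakly. A product, in either order, of an element of $\Lambda$ and an
element of $\Gamma\setminus\Lambda$ has no summand in $\Lambda$. Hence, for
$\xi\in\Hom(Y^m,\beta Y^m)$ and $n\ge m$,
$$p_n\cdot\xi=\xi\cdot p_n\quad(\beta\in\Lambda),\qquad
p_n\cdot\xi\cdot p_n=0\quad(\beta\in\Gamma\setminus\Lambda).$$
Put $u_n=1+({\rm i}-1)p_n$. The unitaries $\xi\mapsto u_n\cdot\xi\cdot u_n^*$ of
$X_\beta$ converge strongly to $1$ in the first case. In the second they converge
weakly to $1+({\rm i}-1)t+(-{\rm i}-1)t=1-2t$. On ${}_\beta L^2(M)$ they become
$(\beta(u_n)u_n^*)(u_nJu_nJ)$, where $J$ is the modular conjugation. The case
$\beta=\id$ gives $u_nJu_nJ\to1$, that is, $\Ad u_n\to\id$. The remaining cases then
give the rest of (\ref{cs}). \QED

{\em Proof of the Theorem, parts (ii) and (iii):}
Suppose first that $A\subset B$ arises from $(\iota_i,\alpha^i)$. We omit $\iota_1$
from the notation and write $\alpha=\alpha^1$. By (F1) there is a linear map
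$$\pi:P^0\to M,\qquad\pi(n\,\psi(\phi))=n\,\phi\qquad
(n\in N_1,\ \phi\in\Hom(\id,\alpha_\nu)).$$
It is multiplicative because $\phi n=\nu(n)\phi$ and $\phi\times\phi'=\phi\phi'$.
It preserves adjoints because (\ref{pair}) gives $\phi^\bullet=\phi^*\bar R_\nu$, so
that $R_\nu^*\phi^\bullet=\phi^*$.

The map $\pi$ is injective. Indeed, let $\phi_k\in\Hom(\id,\alpha_{\nu_k})$,
$k=1,\dots,m$, be linearly independent for each fixed $\nu\in\Delta_1$. The rows
$(n_k)$ with $\sum_kn_k\phi_k=0$ form a weakly closed left submodule of $N_1^m$. It
is invariant under right multiplication by the matrices ${\rm diag}(\nu_k(n))$. So
it equals $N_1^m\,p$ for a projection $p$ with entries
$p_{kl}\in\Hom(\nu_l,\nu_k)$. The rows of $p$ are then scalar relations among
$\phi_k$'s with a common $\nu$, so $p=0$.

For $\phi\in\Hom(\id,\alpha_\nu)$, the conjugate equations give
$$\alpha_\lambda(\phi)=\lambda\nu(R_\lambda^*)\,\phi',\qquad
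\phi':=\alpha_\lambda(\phi)\bar R_\lambda\in
\Hom(\id,\alpha_{\lambda\nu\bar\lambda}).$$
So $\alpha_\lambda$ preserves $\pi(P^0)$. By Lemma 1(b),
$\hat\alpha^1_\lambda=\pi^{-1}\alpha_\lambda\pi$ extends normally to $P_1$, and it
inherits (E1) and (E2). For $\chi\in\Hom(\alpha^2_\mu,\alpha^1_\lambda)$, (F1) and
(F2) give
$$\hat\alpha^1_\lambda(\psi(\phi))\,\psi(\chi)
=\psi(\lambda\nu(R_\lambda^*)\phi'\chi)
=\psi(\alpha_\lambda(\phi)\chi)=\psi(\chi\times\phi)=\psi(\chi)\psi(\phi).$$
This is the first relation of (C) on $P^0$, hence on $P_1$. The second follows by
symmetry: the fields $(\psi(\phi^*)^*)\opp\in B\opp$ satisfy (F1)--(F3) for the pair
taken in the opposite order.

Conversely, assume (C). The case $\lambda=\id$ and Lemma 1 show that $P_1$ commutes
with $j(P_2)$. So these algebras are each other's relative commutants in $B$, and
Lemma 2 applies. Let $\DD_i\subset\End\fin(P_i)$ be the full subcategory of finite
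direct sums of subobjects of the $\hat\alpha^i_\lambda$. Let $\EE$ be the category
of links $e=(G_1e,G_2e,\psi_e)$ with $G_ie\in\DD_i$. By Lemma 4 there is an amalgam
$(F_1,F_2,\eta)$ given by extensions along embeddings $\kappa_i:P_i\to M$. Put
$$\iota_i=\kappa_i|_{N_i},\qquad\alpha^i_\lambda=F_i(\hat\alpha^i_\lambda).$$
These are extensions of the $\Delta_i$.

For $\beta\in\DD_1$ and $\gamma\in\DD_2$, define
$\Xi:K_{\beta,\gamma}\to\Hom(F_2\gamma,F_1\beta)$ by
\begin{equation}\label{xi}
\Xi\big(s\,j(t)\,\psi_e\big)=\kappa_1(s)\,\eta_e\,\kappa_2(t)^*\qquad
(s\in\Hom(G_1e,\beta),\ t\in\Hom(G_2e,\gamma)),
\end{equation}
where $e$ runs over representatives of the irreducible links. The two sides of
(\ref{xi}) identify both spaces with
$$\bigoplus_e\Hom(G_1e,\beta)\otimes\overline{\Hom(G_2e,\gamma)} .$$
For $K_{\beta,\gamma}$ this follows from Lemma 2, and for
$\Hom(F_2\gamma,F_1\beta)$ from fullness, (M1) and (M2). So $\Xi$ is a linear
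bijection. The summands are orthogonal both for $\psi^*\psi'$ and for
$\Tr(\phi^*\phi')$. On the summand $e$, both scalar products equal
$d(G_2e)\,(s^*s')\,(t'^*t)$. Hence $\Xi$ is unitary.

Decompose an arbitrary link $e$ by isometric arrows $(X_k,Y_k):e_k\to e$. Then
$\psi_e=\sum_kX_kj(Y_k)\psi_{e_k}$ and
$\eta_e=\sum_k\kappa_1(X_k)\eta_{e_k}\kappa_2(Y_k)^*$. So (\ref{xi}) holds for all
$e\in\EE$. Since
$$s\,j(t)\psi_e\;s'j(t')\psi_{e'}=(s\times s')\,j(t\times t')\,\psi_{ee'},\qquad
\eta_{ee'}=\eta_e\times\eta_{e'},$$
the map $\Xi$ turns products into monoidal products. By (C),
$H_{\lambda,\mu}=K_{\hat\alpha^1_\lambda,\hat\alpha^2_\mu}$. Thus $\psi=\Xi^{-1}$
satisfies (F1)--(F3), which proves (ii).

By Lemma 1, the dual canonical endomorphism of $N_1\subset P_1$ is
$\bigoplus_\lambda Z_{\lambda,\id}\,\lambda$, and similarly for $N_2\subset P_2$.
Under the hypotheses of (iii), the indices $[P_i:N_i]$ are therefore the finite
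sums stated there. Finite index preserves hyperfiniteness and the type III$_1$
property \cite{Lo}, and the $\DD_i$ have finitely many irreducibles. By Lemma 4(b)
the $\kappa_i$ can be taken to be isomorphisms. This proves (iii). \QED

{\em Proof of Proposition 1:}
(a) For a CTPS arising from a pair, (F1) and (F2) turn locality into (E3) and
conversely. So it remains to show that every local CTPS satisfies (C). Write
$\eps=\eps_1$, and define on $P^0$ the $\alpha$-induction \cite{LR,BE}
\begin{equation}\label{ind}
\hat\alpha_\lambda(n\psi)=\lambda(n)\,\eps(\nu,\lambda)\,\psi\qquad
(n\in N_1,\ \psi\in H_{\nu,\id}).
\end{equation}
By naturality of $\eps$, this is consistent for all $\nu\in\Sigma(\Delta_1)$. It is
multiplicative because
$\eps(\nu\nu',\lambda)=\eps(\nu,\lambda)\nu(\eps(\nu',\lambda))$. It preserves
adjoints because $\psi^*=R_\nu^*\bar\psi$ and
$\lambda(R_\nu^*)\eps(\bar\nu,\lambda)=R_\nu^*\bar\nu(\eps(\nu,\lambda)^*)$. By
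Lemma 1(b) it extends to $P_1$. Property (E1) is clear. Property (E2) follows from
$\eps(\nu,\lambda\lambda')=\lambda(\eps(\nu,\lambda'))\eps(\nu,\lambda)$ and
naturality in the second argument. So far locality has not been used. For
$\chi\in H_{\lambda,\mu}$ it gives
$\chi\psi=\eps(\nu,\lambda)\psi\chi=\hat\alpha_\lambda(\psi)\chi$, which is the first
relation of (C). The second is obtained in the same way from $\eps_2$.

(b) Apply (\ref{ind}) to the CTPS $N\otimes N\opp\subset M\otimes N\opp$, for which
$P_1=M$. The braidings $\eps^+=\eps$ and $\eps^-(\nu,\lambda)=\eps(\lambda,\nu)^*$
give two extensions $\alpha^\pm$ of $\Delta$ to $M$. Let $X\in M$ satisfy
$X\mu(n)=\lambda(n)X$ for all $n\in N$. Then $X=\lambda(R_\mu^*)\,X\bar R_\mu$, where
$X\bar R_\mu$ is a charged field for $\lambda\bar\mu$. So (\ref{ind}) and naturality
give
$$\alpha^\pm_\nu(X)\,\eps^\pm(\mu,\nu)=\eps^\pm(\lambda,\nu)\,X .$$
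For $\phi\in\Hom(\alpha^-_\mu,\alpha^+_\lambda)$ and
$\phi'\in\Hom(\alpha^-_{\mu'},\alpha^+_{\lambda'})$, we use this once with each sign:
$$\eps(\lambda,\lambda')\,\phi\,\alpha^-_\mu(\phi')
=\alpha^+_{\lambda'}(\phi)\,\eps(\mu,\lambda')\,\alpha^-_\mu(\phi')
=\alpha^+_{\lambda'}(\phi)\,\phi'\,\eps(\mu,\mu').$$
This is (E3). The last claim follows from (a) and part (i) of the Theorem. \QED

{\em Proof of Proposition 2:}
Lemma 1(a) gives the equivalence of (N1) and (N2), and (N3) clearly implies (N2).
Under (N1), condition (C) holds with $\hat\alpha^i_\lambda=\lambda$, so the CTPS
arises from a pair. Then (N2) says that
$\Hom(\id,\alpha^i_\lambda)=\iota_i(\Hom(\id,\lambda))$, and Frobenius reciprocity
gives (N3). The last statement is Lemma 2 with $P=N_1$ and $Q=N_2$. \QED

\section{Conclusion}

A pair of extensions produces a canonical tensor product subfactor whatever the
number of sectors and whatever the index. The subfactors so obtained are exactly
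those whose charged fields remain charged fields for the two relative commutants,
in the sense of (C). They include all local ones and all normal ones. For finite
systems on hyperfinite III$_1$ factors, extensions of finite index already give all
of them. Outside that case we do not claim that the embeddings constructed in the
converse have conditional expectations. Sectors of infinite dimension and
continuous decompositions of $\theta$ are not covered by our method.

\end{document}
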